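\documentclass{ws-mpla}
\usepackage[super]{cite}
\usepackage{amsmath}

\begin{document}

\title{A compression probe for ultralight scalar dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We show that scalar dark matter with a repulsive quadratic coupling to ordinary matter can be captured in a closed vessel and compressed, so that its effects are amplified before they are measured. We first prove that no static arrangement of matter raises the kinetic pressure of such dark matter above $10\rho_0v_0^2$, where $\rho_0$ and $v_0$ are the density and characteristic speed of the halo. We then derive a lower bound on the pressure after compression. The bound is non-perturbative in the coupling, needs no adiabatic approximation, and does not depend on shielding by the surroundings of the vessel. It grows as the $5/3$ power of the compression ratio and, for long strokes, comes within a factor of 17 of the limit for any mechanical cycle. For a mass of $10^{-2}$~eV and a coupling allowed by supernova and nucleosynthesis bounds, a 2~m lead vessel gives at least $2\times10^{5}\rho_0v_0^2$.
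\end{abstract}

\ccode{PACS Nos.: 95.35.+d, 14.80.-j, 03.65.-w, 07.30.Dz}

\emph{\textbf{Introduction}} ---
Galactic dynamics, gravitational lensing and the growth of cosmic structure all call for dark matter (DM) \cite{Bertone2005}, but no laboratory has yet observed it. The supply available to an experiment is set by the local density and characteristic speed of the galactic halo, which we take to be
\begin{equation}
\label{halo_values}
\rho_0 = 0.4~\textrm{GeV/cm}^3 , \qquad v_0 = 230~\textrm{km/s} , \qquad \rho_0v_0^2 = 3.8\times10^{-11}~\textrm{Pa} .
\end{equation}
Stadnik and Flambaum \cite{SF_review} have reviewed searches for ultralight (sub-eV) DM that gain over recoil experiments by using effects of first order in the coupling. For a scalar field $\phi$ with quadratic couplings, these effects are shifts of the fundamental constants proportional to $\phi^2$ \cite{SF2015}. They fall as the inverse square of the DM mass $m$, and are very small at the upper end of the sub-eV range.

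Later work showed that ordinary matter acts on such a field as a potential barrier \cite{Hees2018,Banerjee2023}, which produces forces \cite{Fukuda2019,Day2023,VanTilburg2024,Barbosa2025,Gan2025,Bouley2026}. Day \emph{et al.}~\cite{Day2023} pointed out that dense bodies can reflect the DM wind completely for allowed couplings. The force per unit area then saturates at about $\rho_0v_0^2$. They also found that the same reflection shields existing experiments from the wind. Torsion-balance limits \cite{Matsumoto2025} and projections \cite{Luo2024} assume that the wind reaches the test bodies, while small enclosures are known to suppress the field itself \cite{Burrage2025}. The region of strong reflection has therefore been regarded mainly as a target for space missions \cite{Day2023,Brzeminski2026}.

In the present work, we use the reflection to amplify the signal. A vessel that keeps DM out can also keep it in, and shrinking the vessel raises the pressure of its contents. We show that the resulting pressure exceeds the largest static value by up to four orders of magnitude, even with the least favourable shielding.

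The ingredients have well-known precedents. Compressing a gas in order to measure it is the principle of the McLeod gauge \cite{McLeod1874}. Storage by coherent reflection was proposed for ultracold neutrons by Zel'dovich \cite{Zeldovich1959}, and piston compression of stored neutrons is discussed in Ref.~\cite{Nesvizhevsky2005}. The constraint that Liouville's theorem places on concentrating DM in the laboratory was noted in Ref.~\cite{Gardner2009}, and an electrostatic accumulator for millicharged particles, which relies on collisions, was proposed in Ref.~\cite{Berlin2025}. We are not aware of an earlier treatment of the mechanical compression of DM.

\emph{\textbf{Scalar dark matter in the presence of matter}} ---
We use the quadratic nucleon coupling of Ref.~\cite{SF_review}, in units with $\hbar=c=1$:
\begin{equation}
\label{coupling}
\mathcal{L}_{\textrm{int}} = -\frac{\phi^2}{\Lambda^2}\, m_N \bar{N}N .
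\end{equation}
In matter of density $\varrho$, this adds $2\varrho/\Lambda^2$ to $m^2$. Writing $\phi=(\psi e^{-imt}+\textrm{c.c.})/\sqrt{2m}$, the non-relativistic field obeys $i\partial_t\psi=H\psi$, with
\begin{equation}
\label{hamiltonian}
H = T+U , \qquad T=\frac{\mathbf{p}^2}{2m} , \qquad U(\mathbf{r},t)=\frac{\varrho(\mathbf{r},t)}{m\Lambda^2}\ge0 .
\end{equation}
We denote the potentials of the vessel wall and of air by $U_w=mv_c^2/2$ and $U_a=mv_a^2/2$. A thick wall reflects all particles slower than $v_c$. For lead ($11.34~\textrm{g/cm}^3$) and air at sea level ($1.2~\textrm{kg/m}^3$),
\begin{equation}
\label{critical_speed}
\frac{v_c}{v_0} = 12.9\left(\frac{10^{-2}~\textrm{eV}}{m}\right)\left(\frac{10^{5}~\textrm{GeV}}{\Lambda}\right) , \qquad v_a=\frac{v_c}{97.2} .
\end{equation}
There is thus a range of four decades in $1/\Lambda^2$ over which DM penetrates the atmosphere but not the wall. Repulsive couplings to electrons or photons change only the values of $v_c$ and $v_a$.

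Far from the Earth, the mass density of DM per unit volume of velocity space is
\begin{equation}
\label{halo}
F(\mathbf{v}) = F_0\, e^{-|\mathbf{v}+\mathbf{u}|^2/v_0^2} , \qquad F_0=\frac{\rho_0}{\pi^{3/2}v_0^3} ,
\end{equation}
where $\mathbf{u}$ is the velocity of the laboratory. We set $u=v_0$ in all numerical values. The occupation number of a mode is $n=(2\pi)^3F/m^4$, with maximum $n_0$. Mean densities and forces are linear in the operator $\gamma=\overline{|\psi\rangle\langle\psi|}$, where the bar denotes an average over the phases of the halo. It evolves as $\gamma\to W\gamma W^\dagger$, where $W$ is the unitary evolution generated by (\ref{hamiltonian}). We neglect self-interactions of $\phi$, as well as the gravity of the Earth and the Sun, whose escape speeds at the laboratory are small compared with $v_0$.

\emph{\textbf{Static arrangements of matter}} ---
Let $U\ge0$ be any static, bounded potential of finite extent. It may include the Earth, the atmosphere, a building and the apparatus. Such a potential has no bound states, so the incoming wave operator $\Omega$ is unitary and $\Omega T\Omega^\dagger=H$ \cite{ReedSimon}. The stationary DM field is the incoherent sum of the scattering states \cite{Gan2025}, that is, $\gamma_0=\Omega\, n(\mathbf{p})\,\Omega^\dagger$. At a given speed $v$, the distribution (\ref{halo}) lies between
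\begin{equation}
\label{Fpm}
F_\pm(v) = F_0\, e^{-(v\mp u)^2/v_0^2} .
\end{equation}
Let $n_\pm(E)$ be the corresponding occupation numbers at $E=mv^2/2$. Conjugating $n_-(T)\le n(\mathbf{p})\le n_+(T)$ with $\Omega$ gives the operator inequalities
\begin{equation}
\label{sandwich}
n_-(H)\;\le\;\gamma_0\;\le\;n_+(H) .
\end{equation}

\emph{A ceiling on static effects} ---
Since $U\ge0$, the Feynman-Kac formula \cite{Simon} bounds the kernel of $e^{-\beta H}$ by that of $e^{-\beta T}$. With $x=v/v_0$, elementary maximisation gives
\begin{equation}
e^{-(x-1)^2}\le e\cdot e^{-x^2/2} , \qquad x^2e^{-(x-1)^2}\le 5.76\,e^{-x^2/3} .
\end{equation}
A free distribution $F_0e^{-\theta x^2}$ has density $\rho_0\theta^{-3/2}$, and $\gamma_0$ commutes with $H$. The upper inequality in (\ref{sandwich}) therefore bounds the mass density $\rho=m\gamma_0(\mathbf{r},\mathbf{r})$ and the energy density $\mathcal{E}=(H\gamma_0)(\mathbf{r},\mathbf{r})$ at every point:
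\begin{equation}
\label{static_ceiling}
\rho\le 2^{3/2}e\,\rho_0<7.7\rho_0 , \qquad \frac{2}{3}\mathcal{E}\le \frac{5.76\times3^{3/2}}{3}\,\rho_0v_0^2<10\rho_0v_0^2 .
\end{equation}
The sum of the kinetic and potential energy densities differs from $\mathcal{E}$ only by the total derivative $\nabla^2\rho/4m^2$. Hence the kinetic pressure, smoothly averaged over a region much larger than the wavelength, cannot exceed $10\rho_0v_0^2$. No static lens, funnel or resonator does better, at any coupling.

\emph{A floor that survives shielding} ---
The lower inequality in (\ref{sandwich}) shows that static matter can stop the wind, but cannot empty the modes of a room. This is consistent with the screening of small cavities \cite{Burrage2025}, which have no modes at the energies present in the halo.

\emph{\textbf{Compression of dark matter}} ---
Consider a cubic cavity of side $L$, centred on the origin. Such a cavity can be shrunk with rigid parts, as in a sliding-anvil press \cite{Kumazawa1971}. With $a=L/2$, take the block $\{x>a,\ y<a,\ z>-a\}$, its two images under cyclic permutation of the axes, the block $\{x,y,z>a\}$, and the images of these four under inversion. The eight blocks fill the exterior of the cube without overlap, and each simply translates as $a$ changes. Only the layer adjacent to the cavity is needed in practice.

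The cycle has three steps.
\begin{itemize}
\item[(i)] The cavity, of side $L_i$, stands open until the DM field is stationary.
\item[(ii)] The inlet is closed by adding matter (a long plug, or liquid from a distant reservoir), and the air is pumped out.
\item[(iii)] After a pause, the side is reduced to $L_f$ according to
\begin{equation}
\label{stroke}
L(t)^2 = L_f^2+w^2(t-t_f)^2 , \qquad t\le t_f ,
\end{equation}
so that $|\dot{L}|<w$ and the walls come smoothly to rest at $t_f$.
\end{itemize}
Once the cavity is closed, we treat the walls as infinitely thick, with $U=U_w$ everywhere outside it. Tunnelling is estimated separately below. Let $P$ be the mean DM pressure on a face of the final cavity, averaged over the length of the pause and over a long time after the stroke.

Define the compression ratio and two speeds,
\begin{equation}
C=\left(\frac{L_i}{L_f}\right)^3 , \qquad v_1=\frac{v_c}{C^{1/3}} , \qquad v_b=\frac{\sqrt{3}\,\pi}{mL_i} ,
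\end{equation}
and the increasing function
\begin{equation}
\label{G}
G(v) = 0.778\,\frac{4\pi}{15}\,C^{5/3}v^5\left(1-\frac{3v^2}{5v_1^2}\right)^{5/3}\left(1-\frac{v_b}{v}\right)^{20/3} , \qquad v_b\le v\le v_1 .
\end{equation}
Our main result is that, for any static surroundings and any direction of the wind,
\begin{equation}
\label{main}
P\;\ge\;\int_{v_b}^{v_1}F_-\!\left(\sqrt{v'^2+v_a^2}\right)G'(v')\,dv'\;\ge\;F_-\!\left(\sqrt{v^2+v_a^2}\right)G(v)
\end{equation}
for every $v$ between $v_b$ and $v_1$. The wall speed enters only through a correction of relative order $w^2/v_1^2$, which is given explicitly below. When $v_a\ll v_0\ll v_1$, the bound does not depend on the coupling and grows as $C^{5/3}$. We now derive it.

\emph{Capture} ---
Let $H_0$ and $H_c$ be the Hamiltonians before and after the inlet is closed, and let $W$ be the evolution between them. Take any normalised state $\chi$ after closing, and set $\chi_0=W^\dagger\chi$. Since matter is only added, $d\langle H\rangle/dt=\langle\partial_tU\rangle\ge0$, and so $\langle\chi_0|H_0|\chi_0\rangle\le\langle\chi|H_c|\chi\rangle$. The function $n_-(E)$ is decreasing. It is also convex, because its logarithm is a linear function of $E$ minus a positive multiple of $\sqrt{E}$. Eq.~(\ref{sandwich}) and Jensen's inequality then give
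\begin{equation}
\label{capture}
\langle\chi|\gamma|\chi\rangle=\langle\chi_0|\gamma_0|\chi_0\rangle\ge\langle\chi_0|n_-(H_0)|\chi_0\rangle\ge n_-\!\left(\langle\chi|H_c|\chi\rangle\right) .
\end{equation}
Pumping out the air lowers the interior potential uniformly. If energies are measured from that potential, it only raises the walls, so the same monotonicity applies. Every eigenstate of the evacuated cavity with energy $E_j<U_w$ therefore has an occupation of at least $n_-(U_a+E_j)$.

Averaging over the pause removes the coherences between different energies, and unbound particles can only add to the pressure on the inner faces. For a lower bound, we may thus replace $\gamma$ by
\begin{equation}
\label{initial}
\sum_{E_j\le E_1}n_-(U_a+E_j)\,|\chi_j\rangle\langle\chi_j| , \qquad E_1=\frac{mv_1^2}{2}=\frac{U_w}{C^{2/3}} ,
\end{equation}
where the $\chi_j$ are real orthonormal eigenfunctions.

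\emph{The stroke} ---
During step (iii), $U$ depends only on $\mathbf{r}/L(t)$. With $D=(\mathbf{r}\cdot\mathbf{p}+\mathbf{p}\cdot\mathbf{r})/2$ and $X=mr^2/2$, the expectation values obey
\begin{equation}
\label{heisenberg}
\frac{d\langle X\rangle}{dt}=\langle D\rangle , \qquad
\frac{d\langle D\rangle}{dt}=\langle 2T-\mathbf{r}\cdot\nabla U\rangle , \qquad
\frac{d\langle H\rangle}{dt}=-\frac{\dot{L}}{L}\langle\mathbf{r}\cdot\nabla U\rangle .
\end{equation}
Consider $I=L^2H-L\dot{L}D+w^2X$. For hard walls, this is an invariant of the Lewis-Riesenfeld type \cite{Lewis1969,Berry1984}. For walls of finite height it is monotonic: Eq.~(\ref{stroke}) gives $d(L\dot{L})/dt=w^2$, the terms in $\mathbf{r}\cdot\nabla U$ and $D$ cancel, and
\begin{equation}
\label{monotone}
\frac{d\langle I\rangle}{dt}=2L\dot{L}\,\langle U\rangle\le0 .
\end{equation}
At the end of the stroke, $\dot{L}=0$ and $I\ge L_f^2H_f$, where $H_f$ is the final Hamiltonian. At the start, $\langle D\rangle=0$ in the real state $\chi_j$. The state that evolves from $\chi_j$ therefore satisfies
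\begin{equation}
\label{energy_bound}
\langle H_f\rangle_j\le C^{2/3}(E_j+\delta_j) , \qquad \delta_j=\frac{mw^2\langle r^2\rangle_j}{2L_i^2} .
\end{equation}

To bound $\delta_j$, let $s(\mathbf{r})$ be the distance from the cavity and $\kappa_j^2=2m(U_w-E_j)$. Multiplying the eigenvalue equation by $s^2\chi_j$ and integrating gives
\begin{equation}
\int|\nabla(s\chi_j)|^2+\kappa_j^2\int s^2\chi_j^2=\int|\nabla s|^2\chi_j^2\le1 .
\end{equation}
Hence $\langle r^2\rangle_j^{1/2}\le\sqrt{3}L_i/2+1/\kappa_j$, and for $E_j\le E_1$,
\begin{equation}
\label{delta}
\delta_j\le\delta\equiv\frac{mw^2}{2}\left[\frac{\sqrt{3}}{2}+\frac{1}{mv_cL_i\sqrt{1-C^{-2/3}}}\right]^2 .
\end{equation}
Retaining $\delta$ in what follows replaces $E_1$ by $E_1-\delta$ and multiplies (\ref{main}) by $(1-\delta/E_1)^{5/3}$. For $w\le1$~m/s, we have $\delta/E_1<10^{-10}$ in all our examples, and we omit it. Transitions between levels have not been neglected.

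\emph{The number of particles retained} ---
Fix $v$ between $v_b$ and $v_1$, and suppose for the moment that each initial level with $E_j\le\varepsilon=mv^2/2$ holds one particle. Let $Q_v$ be the projector on these levels, and $Q$ its image after the stroke. The time average of the bound part of $Q$ is
\begin{equation}
\bar{Q}=\sum_{E<U_w}\Pi_EQ\,\Pi_E , \qquad 0\le\bar{Q}\le1 ,
\end{equation}
where the $\Pi_E$ are the eigenprojectors of $H_f$. Let $\Theta$ equal 1 inside the final cavity and 0 outside. Since $H_f\ge U_w(1-\Theta)$, the number of bound particles inside the cavity obeys
\begin{align}
\label{retained}
\textrm{Tr}(\Theta\bar{Q}) &\ge \textrm{Tr}\!\left[\left(1-\frac{H_f}{U_w}\right)\bar{Q}\right]\ge\textrm{Tr}\!\left[\left(1-\frac{H_f}{U_w}\right)Q\right] \notag \\
&\ge S\equiv\sum_{E_j\le\varepsilon}\left(1-\frac{E_j}{E_1}\right) .
\end{align}
The second step holds because $1-H_f/U_w\le0$ on unbound states, and the third is Eq.~(\ref{energy_bound}).

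By the min-max principle \cite{ReedSimon}, the initial levels lie below those of a cube with hard walls. The latter have momenta $\pi|\mathbf{l}|/L_i$, where $\mathbf{l}$ has positive integer components. The unit cells whose outer corners satisfy $|\mathbf{l}|\le R$ cover an octant of the ball of radius $R-\sqrt{3}$. The number of levels below $E=k^2/2m$ is therefore
\begin{equation}
\label{count}
N(E)\ge\frac{(kL_i-\sqrt{3}\pi)^3}{6\pi^2} , \qquad kL_i\ge\sqrt{3}\pi .
\end{equation}
Put $y=v^2/v_1^2$ and $\xi=1-v_b/v$. Using $\int_b^K2q(q-b)^3dq=\frac{2}{5}(K-b)^4(K+b/4)$, we find
\begin{align}
\label{S}
S&=(1-y)N(\varepsilon)+\frac{1}{E_1}\int_0^\varepsilon N(E)\,dE \notag \\
&\ge\frac{(mvL_i)^3}{6\pi^2}\left[(1-y)\xi^3+\frac{2}{5}y\xi^4\right]\ge\frac{(mvL_i)^3}{6\pi^2}\,\xi^4\left(1-\frac{3y}{5}\right) .
\end{align}

\emph{The pressure on the walls} ---
The pressure on a potential step is $U_w$ times the number density at its surface. By cubic symmetry, the pressure $P_v$ due to $\bar{Q}$ is the same on all six faces, so that $\textrm{Tr}[(\mathbf{r}\cdot\nabla U)\bar{Q}]=3L_f^3P_v$. The virial theorem for bound states then gives
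\begin{equation}
\label{virial}
P_v=\frac{2\,\textrm{Tr}(T\bar{Q})}{3L_f^3} .
\end{equation}
We now use the Lieb-Thirring inequality \cite{LiebThirring1975}, with the constant of Ref.~\cite{FHJN2021}. For any operator $0\le\bar{Q}\le1$ in three dimensions, with density $\nu(\mathbf{r})=\bar{Q}(\mathbf{r},\mathbf{r})$,
\begin{equation}
\label{LT}
\textrm{Tr}(-\nabla^2\bar{Q})\ge1.456^{-2/3}\,\frac{3}{5}(6\pi^2)^{2/3}\int\nu^{5/3}\,d^3r ,
\end{equation}
where $1.456^{-2/3}>0.778$. This inequality is usually applied to fermions. It applies to our bosons because unitary evolution keeps the modes orthogonal. H\"{o}lder's inequality and Eq.~(\ref{retained}) give $\int\nu^{5/3}d^3r\ge S^{5/3}/L_f^2$, and so
\begin{equation}
\label{shell}
P_v\ge\frac{0.778}{30\pi^2m}\left(\frac{6\pi^2S}{L_f^3}\right)^{5/3}\ge\frac{m^4}{(2\pi)^3}\,G(v) .
\end{equation}

Finally, the operator (\ref{initial}) equals $\int Q_v\,d\mu(v)$, where $\mu$ is the positive measure on $[0,v_1]$ with $\mu([v,v_1])=n_-(U_a+mv^2/2)$. The pressure is linear in $\gamma$, so $P\ge\int P_v\,d\mu(v)$. Inserting (\ref{shell}) and integrating by parts gives the first inequality in (\ref{main}). The second follows because $F_-$ decreases and $G$ increases. This completes the derivation.

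\emph{Comparison with the best possible cycle} ---
Unitarity gives $\gamma\le n_0$ for any motion of matter whatsoever, which is the phase-space bound familiar from Ref.~\cite{Tremaine1979}. By the virial theorem, the particles trapped in the final cavity exert a mean pressure of at most $(2n_0/3L_f^3)\sum E$, where the sum runs over its bound levels. For $mv_cL_f\to\infty$, Weyl's law \cite{ReedSimon} turns this into
\begin{equation}
\label{Pmax}
P_{\max}=\frac{4\pi}{15}F_0v_c^5=0.150\left(\frac{v_c}{v_0}\right)^5\rho_0v_0^2 .
\end{equation}
Now let $L_i\to\infty$, with $v_a\ll v_0$, and take $v=v_1$ in (\ref{main}). Since $v_b/v_1=\sqrt{3}\pi/mv_cL_f$, we obtain in the same limit
\begin{equation}
\label{optimal}
\frac{P}{P_{\max}}\ge0.778\left(\frac{2}{5}\right)^{5/3}e^{-u^2/v_0^2}=0.062 .
\end{equation}
The fifth power of $v_c/v_0$ is therefore both attained and optimal. In this limit, no valve system or repeated pumping can improve on a single stroke by more than a factor of 17.

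As a check, consider an isotropic halo of pressure $P_0$, with $v_a,v_b\ll v_0\ll v_1$. The integral in (\ref{main}) is then $0.778\,C^{5/3}P_0$. This is the adiabatic law of a monatomic gas, up to the constant in (\ref{LT}).

\emph{\textbf{Laboratory searches}} ---
Supernova cooling requires $\Lambda\gtrsim1.4\times10^4$~GeV \cite{Olive2008,Day2023}. The stronger of the two nucleosynthesis benchmarks of Ref.~\cite{Day2023} (see also Refs.~\cite{SF2015,Bouley2023}) requires $m\Lambda\gtrsim10^2$~eV\,GeV; the scale used in that work is $f_N=\Lambda^2/2m_N$. A large gain needs $v_c\gg v_0$, and hence $m\lesssim0.1$~eV. The condition $v_b<v_0$ needs $m\gtrsim10^{-3}$~eV for a vessel a few metres across.

\emph{Size of the effect} ---
We choose $v^2=v_0^2-v_a^2$ in (\ref{main}), so that $F_-=e^{-4}F_0$. If the halo is cut off at $v_{\textrm{esc}}=550$~km/s, the derivation holds with $F_-$ replaced by $\max(F_--F_0e^{-v_{\textrm{esc}}^2/v_0^2},0)$, which is also decreasing and convex in the energy. The value $F_-=0.015F_0$ covers both cases, and gives
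\begin{equation}
\label{numerical}
P\ge6.6\times10^{-14}~\textrm{Pa}\times C^{5/3}\left(\frac{v}{v_0}\right)^5\left(1-\frac{3y}{5}\right)^{5/3}\xi^{20/3} .
\end{equation}
Table~\ref{tab1} evaluates this expression at three points that satisfy the astrophysical and cosmological bounds above.

\begin{table}[h]
\tbl{Compression in a lead vessel at sea level. Here $\sigma_N=m_N^2/\pi\Lambda^4$ is the DM-nucleon cross section, $P_{\min}$ is the lower bound (\ref{numerical}), $P_{\max}$ is the large-cavity limit (\ref{Pmax}), and $d$ is the estimated wall thickness.\label{tab1}}
{\begin{tabular}{@{}ccccccccc@{}}
\hline
$m$ & $\Lambda$ & $\sigma_N$ & $L_i$ & $L_i/L_f$ & $v/v_0$ & $P_{\min}$ & $P_{\max}$ & $d$ \\
(meV) & (GeV) & (cm$^2$) & (m) & & & (Pa) & (Pa) & (cm) \\
\hline
10 & $2\times10^4$ & $7\times10^{-46}$ & 2 & 80 & 0.749 & $7.8\times10^{-6}$ & $6\times10^{-3}$ & 1.6 \\
3 & $10^5$ & $1\times10^{-48}$ & 4 & 40 & 0.897 & $6.2\times10^{-7}$ & $8\times10^{-4}$ & 5.5 \\
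1 & $10^6$ & $1\times10^{-52}$ & 10 & 10 & 0.991 & $1.1\times10^{-9}$ & $2\times10^{-6}$ & 47 \\
\hline
\end{tabular}}
\end{table}

In the first row, the pressure is at least $2\times10^5$ times the scale $\rho_0v_0^2$ of the fully reflected wind \cite{Day2023}, and $2\times10^4$ times the static ceiling (\ref{static_ceiling}). The third row describes a very large apparatus. Its cross section lies an order of magnitude below the $10^{-51}~\textrm{cm}^2$ projected for an unshielded torsion balance \cite{Luo2024}. All three values are conservative, because $F_-$ assumes the least populated direction of arrival. At speed $v_0$, the average of $F$ over directions is $0.25F_0$ rather than $0.015F_0$.

Eq.~(\ref{S}) also bounds the mean density in the final cavity, which exceeds $700\rho_0$ in the first row. The shifts of the fundamental constants considered in Refs.~\cite{SF_review,SF2015} are enhanced in the same proportion. They remain far too small to measure at these masses, so the pressure is the useful observable.

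\emph{Storage losses} ---
The remarks in this paragraph and the next are order-of-magnitude estimates, and are not part of the derivation. A level that starts at speed $v$ ends near $C^{1/3}v$, and decays into the wall with $\kappa=mv_c\sqrt{1-y}$. It tunnels out at a rate of order $(C^{1/3}v/L_f)e^{-2\kappa d}$. The thickness $d=15/\kappa$ in Table~\ref{tab1} gives storage times of $10^3$~s or more. Incoherent scattering on nuclei of mass number $A$ occurs at a rate of order $(\varrho/m_N)A\sigma_N\lesssim10^{-7}~\textrm{s}^{-1}$, up to kinematic factors. A slit of width $g$ lowers the barrier by a fraction of about $(mv_cg/2)^2$, which is below $2\%$ for $g=0.1$~mm in all three examples. The moving parts therefore need not touch, and ordinary gas can escape between them while the DM is retained.

\emph{Signature} ---
The pressure may be read out with a suspended plug of thickness $d$ that forms one face of the final cavity. Its acceleration $P/\varrho d$ is about $4\times10^{-8}$, $1\times10^{-9}$ and $2\times10^{-13}~\textrm{m/s}^2$ for the three values of $P_{\min}$. For comparison, torsion balances with small test bodies resolve about $10^{-14}~\textrm{m/s}^2$ \cite{Wagner2012}. The Newtonian attraction of the walls is much larger than the signal, but it depends only on their position, whereas the DM pressure depends on their history. One can therefore compress, measure the force, open and reclose a vent, and measure again. The distribution of matter is the same in the two measurements, and the DM pressure has dropped to its ambient value. A stroke with the vent open provides a null test.

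\emph{\textbf{Outlook}} ---
For repulsively coupled scalar DM, the momentum flux of the halo limits every static experiment, but does not limit an experiment with moving walls. Eq.~(\ref{main}) gives an amplified signal in the region where wind-based searches on the ground are shielded, and Eq.~(\ref{optimal}) shows that its scaling cannot be improved by any mechanical cycle. These are predictions under the stated assumptions. We have not derived a new exclusion limit or a noise budget for a specific gauge, and the method does not apply as it stands to attractive couplings. Lower masses would call for larger cavities, such as rock caverns with a liquid piston, for which the bound would have to be extended to strokes that change the shape of the cavity.

\end{document}
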